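# The universal locally toroidal polytopes of type {4,4,4}

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of McMullen and Schulte that, for distinct odd $s,t\ge3$, the universal regular polytope $\{\{4,4\}_{(s,0)},\{4,4\}_{(t,0)}\}$ exists and is infinite unless $\{s,t\}=\{3,5\}$. The proof makes its group act on a four-dimensional CAT(0) complex. The main step is to show that a certain three-dimensional piecewise spherical link is CAT(1). This completes the enumeration of the finite universal regular polytopes of type $\{4,4,4\}$.

**Contents.** 1. Introduction. 2. A CAT(1) criterion for slab complexes. 3. Background on polytopes and complexes of groups. 4. Geometry of $K_s$. 5. Filling the vertex groups.

## 1. Introduction

Abstract regular polytopes are governed by quotients of Coxeter groups. Once the facets or vertex-figures are allowed to be tori, it becomes hard to decide even whether these quotients are finite. Grünbaum [Grü] asked for a classification of these *locally toroidal* polytopes, and much of the book [MS02] is devoted to his problem.

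In rank 4 the classification is known except in types $\{4,4,4\}$ and $\{3,6,3\}$. In type $\{4,4,4\}$, McMullen and Schulte [MS92], [MS02, §10C] settled every case but one family,
$$\mathcal P(s,t)=\{\{4,4\}_{(s,0)},\{4,4\}_{(t,0)}\},\qquad s,t\ge3\text{ odd and distinct}.$$
They conjectured that these polytopes all exist, and are finite only when $\{s,t\}=\{3,5\}$; see [MS02, p. 376] and [SW, Problem 16]. The group in question is the quotient $\Gamma(s,t)$ of the Coxeter group $[4,4,4]=\langle\rho_0,\rho_1,\rho_2,\rho_3\rangle$ by the relations
$$(\rho_0\rho_1\rho_2\rho_1)^s=(\rho_1\rho_2\rho_3\rho_2)^t=1 .$$

These relations kill a lattice in each cusp of a hyperbolic reflection group. For long lattices one can cone off the cusps and keep nonpositive curvature, an idea that goes back to Gromov and Thurston and was developed in [MoS] and [FM]. The facet $\{4,4\}_{(3,0)}$ is too small for this. We fill it with a product of two triangles instead, and add octahedral prisms. The vertex links are then three-dimensional and have edges of length $\pi/3$, so Moussong's lemma does not apply to them.

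Our approach to these links comes from Goldman and Herron [GH], who built on work of Charney [Cha] and Elder–McCammond [EM]. To show that the spherical Deligne complex of type $B_3$ is CAT(1), they develop a geodesic onto a sphere, rotate it through lunes, and use Bowditch's theory of shrinkable loops to reduce to a short list of configurations. We follow the same plan. However, our dihedral angles are not all submultiples of $\pi$, so there is no Coxeter complex to develop onto. We treat the last configurations with piecewise linear comparison functions. The outcome is the following.

**Theorem 5.2.** *Let $s,t\ge 3$ be odd and distinct. Then $\mathcal P(s,t)$ exists, and it is finite if and only if $\{s,t\}=\{3,5\}$.*

The existence and finiteness of $\mathcal P(3,5)$ are known from coset enumeration [MS02, §10C], and we quote them. All other cases come from a statement that does not depend on parity.

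**Theorem 5.1.** *Suppose that $s,t\ge4$, or that $s=3$ and $t\ge7$. Then $\mathcal P(s,t)$ exists and is infinite. Its group $\Gamma(s,t)$ acts properly and cocompactly on a four-dimensional piecewise Euclidean CAT(0) complex.*

**Example.** The smallest new case is $\mathcal P(3,7)$. It is also the hardest, because its vertex link contains an essential loop of length exactly $2\pi$.

The metric part of the argument does not involve polytopes, so we state it separately. The slab $M$ is defined at the start of Section 2.

**Theorem 2.1.** *The quotient $M_t=M/t\mathbb Z^2$ is CAT(1) for every $t\ge7$.*

Section 2 proves this theorem. Section 3 collects the facts we need about polytopes and complexes of groups. Section 4 constructs a complex $K_s$ for the group in which only the facet relation is imposed, and computes its links. Section 5 imposes the second relation and proves the main theorems.

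## 2. A CAT(1) criterion for slab complexes

Let $S$ be the vertex figure of the regular octahedron. This is the spherical square whose vertices are unit vectors $a_1,\dots,a_4$ with
$$\langle a_i,a_{i+1}\rangle=\tfrac12,\qquad \langle a_i,a_{i+2}\rangle=0,\qquad a_1+a_3=a_2+a_4 .$$
Its angles are $\pi-\delta$, where $\delta=\arccos\frac13\approx70.5^\circ$.

Call $(x,y)\in\mathbb Z^2$ even or odd according to the parity of $x+y$. For each $v\in\mathbb Z^2$, span a copy $S_v$ of $S$ on the four neighbors of $v$. These squares form two complexes, the *even layer* $A_0$ and the *odd layer* $A_1$. The *slab* $M$ is the subcomplex of the spherical join $A_0*A_1$ whose maximal cells are

- the pyramids $v*S_v$, for $v\in\mathbb Z^2$, and
- the tetrahedra obtained by joining the two diagonals of a unit square of $\mathbb Z^2$.

The symmetry group of $\mathbb Z^2$ acts on $M$. Barycentric coordinates give an equivariant map $\mathrm{pr}:M\to\mathbb R^2$, and we regard $x$ and $y$ as functions on $M$. A *wall* is the preimage of one of the lines $x=k$, $y=k$ or $x\pm y=k$, with $k\in\mathbb Z$. Each wall is the fixed set of the corresponding reflection.

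**Theorem 2.1.** *The quotient $M_t=M/t\mathbb Z^2$ is CAT(1) for every $t\ge7$.*

A loop is *short* if its length is less than $2\pi$. It is *shrinkable* if it is homotopic to a constant loop through short loops. A *closed geodesic* is a nonconstant closed local geodesic. We use the following facts from [Bow, §§2–3] and [BH, II.4.16].

**Proposition 2.2.** *Let $Y$ be a locally finite, locally CAT(1) piecewise spherical complex with cocompact isometry group.*

1. *If $Y$ is not CAT(1), it has a shortest closed geodesic, of length $\ell<2\pi$. This geodesic is isometrically embedded, and points of $Y$ at distance less than $\ell/2$ are joined by a unique geodesic.*
2. *If $Y$ is compact, no short closed geodesic is shrinkable. Moreover, an unshrinkable short loop is either a closed geodesic or is longer than one.*

The first assertion of (2) also holds in $M$ once we know that $M$ is locally CAT(1), since we can project to a compact quotient.

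### 2.1. Shrinking loops in the slab

**Lemma 2.3.** *$M$ is locally CAT(1).*

*Proof.* The link $D$ of a vertex consists of a copy of $S$, four triangles $a_ia_{i+1}b_i$ and four triangles $a_ib_{i-1}b_i$, with indices mod 4. Edges from an $a$ to a $b$ have length $\pi/2$, and $b_{i-1}b_i$ has length $\pi-\delta$. In $D$, the link of $a_i$ is a circle of length $3\pi-2\delta>2\pi$. The link of $b_i$ is an arc made of three pieces, of lengths $\pi/2,\pi/3,\pi/2$. Thus $D$ is locally CAT(1).

Suppose that $D$ is not CAT(1), and let $\gamma$ be a shortest closed geodesic. The open ball $B_i$ of radius $\pi/2$ about $b_i$ lies in the open star of $b_i$ and is a spherical cone. Developing onto a hemisphere shows that every passage of a geodesic through $B_i$ has length $\pi$.

The four balls cover $D\setminus S$, so $\gamma$ meets some $B_i$. Rotate this passage about its endpoints, through a lune, until it contains $b_i$. The length does not change, so by Proposition 2.2(2) the new loop is again a shortest closed geodesic.

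Its two directions at $b_i$ are at least $\pi$ apart. They therefore lie in the two outer pieces of the link of $b_i$, and not in the middle piece. Following them, the loop reaches the sides $a_ib_{i-1}$ and $a_{i+1}b_{i+1}$ at points other than $a_i$ and $a_{i+1}$. Hence it meets the disjoint balls $B_{i-1}$ and $B_{i+1}$, and has length at least $2\pi$. This is a contradiction. ∎

**Lemma 2.4.** *$M$ is CAT(1).*

*Proof.* Otherwise let $\gamma$ be a shortest closed geodesic, of length $\ell<2\pi$. An arc of $\gamma$ with endpoints on a wall and length less than $\ell/2$ is the unique geodesic between those endpoints. It is therefore fixed by the reflection and lies in the wall.

Say that $\gamma$ *crosses* a wall if it meets both open sides. In that case it meets each side in a single arc of length $\ell/2$. If it crossed two parallel walls, two such arcs would be nested, hence equal, and their endpoints would lie on both walls. So $\gamma$ crosses at most one wall from each parallel family. In particular there are integers $j,k$ such that, along $\gamma$,
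$$|x+y-j|\le1,\qquad |x-y-k|\le1 .$$

Suppose first that we can choose $j\equiv k \pmod 2$. The region above is then centered at a vertex $v$, and its preimage lies in the closed star of $v$. Every cell containing $v$ lies within distance $\pi/2$ of $v$, so radial contraction to $v$ does not increase length. Thus $\gamma$ is shrinkable, contrary to Proposition 2.2.

Otherwise $\gamma$ crosses both $x+y=j$ and $x-y=k$, and we may assume $(j,k)=(1,0)$. In this region, $x<0$ implies both $x+y<1$ and $x-y<0$, while $x+y>1$ implies $x>0$. So if $\gamma$ has a point with $x<0$, it crosses $x=0$, and the three arcs cut out by $x<0$, $x+y<1$ and $x-y<0$ coincide. Their endpoints would lie on three lines with no common point.

By symmetry, then, $\gamma$ lies in $\mathrm{pr}^{-1}([0,1]^2)$. This space is a tetrahedron with a quarter of a pyramid glued to each face. It is CAT(1) by Reshetnyak's gluing theorem [BH, II.11.1], so it contains no short closed geodesic. ∎

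### 2.2. Further reduction

**Lemma 2.5.** *The walls $x=k$ and $x=k+1$ are at distance at least $\pi/4$. The walls $x+y=k$ and $x+y=k+1$ are at distance at least $\pi/6$.*

*Proof.* The reflections in these walls preserve the layers. Suppose the two walls are at distance at least $\varepsilon\le\pi/2$ within each layer. For points $(\phi,a,b)$ and $(\phi',a',b')$ on the two walls, the join formula gives
$$\cos d=\cos\phi\cos\phi'\cos d(a,a')+\sin\phi\sin\phi'\cos d(b,b')\le\cos\varepsilon,$$
where distances are truncated at $\pi$. Distances in $M$ are at least those in the join, so it suffices to work in one layer.

The part of a layer between $x=k$ and $x=k+1$ is a chain of triangles. Each has a diagonal of $S$ on one wall and a vertex on the other, and that vertex makes an angle $\pi/4$ with the plane of the diagonal. Write a vector as $z=z_0+z_1$, with $z_0$ and $z_1$ in the spans of the faces on the first and second wall. The function $|z_1|/\sqrt2$ is homogeneous and 1-Lipschitz, so its arcsine is 1-Lipschitz on the layer. This arcsine is $0$ on the first wall and $\pi/4$ on the second.

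The part of a layer between consecutive diagonal walls is a row of half-squares, each lying between a side of $S$ and a midline. The distance to the great circle of the midline is a well-defined 1-Lipschitz function on the row. It vanishes on one wall and is at least $\pi/6$ on the other. ∎

Consider a path from a point to its translate by $(mt,nt)\ne0$, and extend it periodically. By Lemma 2.5 and its symmetric versions, its length is at least
$$\max\bigl\{\,|m|t\pi/4,\ |n|t\pi/4,\ (|m|+|n|)t\pi/6\,\bigr\}.\tag{2.1}$$
For $t\ge7$, this is less than $2\pi$ only if $t=7$ and $|m|+|n|=1$.

### 2.3. The seven-step loop

**Proposition 2.6.** *Let $\tau$ be the translation by $(7,0)$. Then $d(z,\tau z)\ge2\pi$ for every $z\in M$.*

The bound is attained by the path through $(0,0),(2,0),(4,0),(6,0),(7,0)$. Lemma 2.5 supplies only $7\pi/4$. The missing $\pi/4$ will come from the fact that $\tau$ exchanges the layers.

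Let $R=\mathrm{pr}^{-1}(\mathbb R\times[0,1])$. Folding along the walls $y=k$ retracts $M$ onto $R$, preserves lengths of paths, and commutes with $\tau$. So it suffices to work in $R$.

Let $p_i$ be the even vertex and $q_i$ the odd vertex of $\{i\}\times\{0,1\}$. Then $R$ is the union of the tetrahedra
$$T_i=[p_i,p_{i+1},q_i,q_{i+1}],\qquad U_i=[p_{i-1},p_i,p_{i+1},q_i],\qquad V_i=[q_{i-1},q_i,q_{i+1},p_i].$$
Within a tetrahedron, $\langle p_i,p_{i+1}\rangle=\langle q_i,q_{i+1}\rangle=\frac12$, and all other pairs of vertices are orthogonal. We have $\tau p_i=q_{i+7}$ and $\tau q_i=p_{i+7}$. We will freely use three symmetries of $R$: shifting the indices, reversing the indices, and exchanging the letters $p$ and $q$.

Write $H_i$ for the wall $x=i$, and put $e_i=[p_i,q_i]$. Up to symmetry, the links we need are the following.

| Edge | Link in $R$ | Lengths |
|---|---|---|
| $e_i$ | circle $T_{i-1},U_i,T_i,V_i$ | $\frac\pi2,\ \pi-\delta,\ \frac\pi2,\ \pi-\delta$ |
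| $[q_i,p_{i+1}]$ | arc $U_i,T_i,V_{i+1}$ | $\frac{\pi-\delta}2,\ \frac\pi2,\ \frac{\pi-\delta}2$ |
| $[p_i,p_{i+1}]$ | arc $U_i,T_i,U_{i+1}$ | $\frac\pi2,\ \frac\pi3,\ \frac\pi2$ |

Suppose that Proposition 2.6 fails. Minimizing $d(z,\tau z)$ gives a unit speed local geodesic $\gamma:\mathbb R\to R$ with $\gamma(r+\ell)=\tau\gamma(r)$ and $\ell<2\pi$. Every subarc of length at most $\ell$ is minimizing.

By Lemma 2.5, $\gamma$ never returns from $H_{i+1}$ to $H_i$, since this would give $\ell\ge9\pi/4$. Two points of $\gamma$ in one tetrahedron are therefore less than a period apart. By Lemma 2.4, $\gamma$ meets each tetrahedron in a single segment, possibly a point or empty.

Each $T_i$ separates $R$, so $\gamma$ meets the $T_i$ in order. It does not run along $e_i$. Indeed, it would then contain all of $e_i$, and $\ell\ge7\pi/4+\pi/2$. Hence $\gamma$ meets $H_i$ at a single time $r_i$. It passes from $T_{i-1}$ to $T_i$ in one of four ways:

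- across $U_i$, missing $e_i$;
- across $V_i$, missing $e_i$;
- through an interior point of $e_i$;
- through the vertex $p_i$ or $q_i$.

Call $\gamma$ *slow* if $r_j-r_i\ge(j-i+1)\pi/4$ for some $i<j\le i+7$. By Lemma 2.5 a slow geodesic has $\ell\ge2\pi$. We will reach a contradiction by showing that $\gamma$ is slow, usually by finding $i$ with $r_{i+3}-r_i\ge\pi$.

**Comparison functions.** Choose numbers $P_i,Q_i$, and write $\mathbf v_i=(P_i,Q_i)$. Let $\Phi$ be linear on the span of each tetrahedron, with $\Phi(p_i)=P_i$ and $\Phi(q_i)=Q_i$. Then $f=\Phi\circ\gamma$ satisfies $f''+f=0$ on each segment of $\gamma$.

Suppose that two segments meet in the interior of a triangle or an edge. The tangential component of the velocity is continuous there. The normal components have equal size, and determine directions $n^-,n^+$ at distance at least $\pi$ in the link. The jump of $f'$ is thus a nonnegative multiple of $\Phi(n^-)+\Phi(n^+)$. We call the junction *good* if this jump is nonnegative.

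**Lemma 2.7.** *Suppose that $f(r)=f(r')=0$, that $f>0$ on $(r,r')$, and that all junctions in $(r,r')$ are good. Then $r'-r\ge\pi$.*

*Proof.* Put $L=r'-r$ and $g(\theta)=\sin(\pi(\theta-r)/L)$. The distribution $f''+f$ is nonnegative. Pairing it with $g$ and integrating by parts gives $0\le(1-\pi^2/L^2)\int fg$. ∎

Away from vertices there are three kinds of junction. In the last two rows of the table, any two consecutive pieces of the link have total length less than $\pi$. So $\gamma$ can cross such an edge only when its intersection with $T_i$ is a single point.

*(A) Junctions at column $i$.* These lie in the interior of $e_i$, or in the interior of one of the four triangles containing $e_i$. Write $u(\omega)=(\cos\omega,\sin\omega)$. The unit normals to $e_i$ in $T_{i-1}$ and $T_i$ are
$$n^\mp(\omega)=\bigl(\cos\omega\,(2p_{i\mp1}-p_i)+\sin\omega\,(2q_{i\mp1}-q_i)\bigr)/\sqrt3,\qquad 0\le\omega\le\pi/2 .$$
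Consequently $\sqrt3\,\bigl(\Phi(n^-(\omega))+\Phi(n^+(\omega'))\bigr)$ equals
$$J_i(\omega,\omega')=(2\mathbf v_{i-1}-\mathbf v_i)\cdot u(\omega)+(2\mathbf v_{i+1}-\mathbf v_i)\cdot u(\omega').$$

If $\gamma$ passes through the interior of $e_i$ with directions $n^-(\omega)$ and $n^+(\omega')$, put $\vartheta_i=\omega+\omega'$. These directions are at least $\pi$ apart, so $\delta\le\vartheta_i\le\pi-\delta$.

If $\gamma$ crosses $U_i$, put $\vartheta_i=\delta$. When $T_{i-1}\cup U_i$ is developed onto a sphere, $n^-(\delta)$ and $n^+(0)$ become opposite vectors transverse to the common triangle. So a junction in that triangle is good if $J_i(\delta,0)\ge0$. Likewise, a junction in the triangle $U_i\cap T_i$ is good if $J_i(0,\delta)\ge0$.

If $\gamma$ crosses $V_i$, put $\vartheta_i=\pi-\delta$. The same statements hold with each angle $\omega$ replaced by $\pi/2-\omega$.

In every case, a junction at column $i$ is good if $J_i(\omega,\omega')\ge0$ for a certain pair with $\omega+\omega'=\vartheta_i$.

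*(B) Side junctions.* Here $\gamma$ passes from $U_i$ to $V_{i+1}$ through $[q_i,p_{i+1}]$, or does the same with the letters exchanged. In the first case the directions are
$$\cos\chi\,p_{i-1}+\sin\chi\,\frac{2p_i-p_{i-1}-p_{i+1}}{\sqrt2},\qquad
\cos\chi'\,q_{i+2}+\sin\chi'\,\frac{2q_{i+1}-q_i-q_{i+2}}{\sqrt2},\tag{2.2}$$
with $0\le\chi,\chi'\le\pi/2-\delta<\pi/6$.

*(C) Grazes.* Here $\gamma$ passes from $U_i$ to $U_{i+1}$ through $[p_i,p_{i+1}]$, or does the same with the letters exchanged. For the edge $[p_0,p_1]$ the directions are
$$\cos\chi\,q_0+\sin\chi\,\frac{3p_{-1}-2p_0+p_1}{\sqrt6},\qquad
\cos\chi'\,q_1+\sin\chi'\,\frac{p_0-2p_1+3p_2}{\sqrt6}.$$
We have $\chi,\chi'\le\pi/2$ and $\chi+\chi'\ge2\pi/3$. In particular, the *exit angle* $\chi'$ is at least $\pi/6$. If $\mathbf v_0=0$ and $P_{-1}=-P_1<0$, this graze is good provided that
$$\sqrt6\,Q_1\cos\chi'+(3P_2-2P_1)\sin\chi'\ \ge\ 2P_1 .\tag{2.3}$$
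In our applications both coefficients on the left are positive. The left side is then concave in $\chi'$, so we need only check (2.3) at the ends of an interval.

A *contact* is a graze or a vertex on $\gamma$. Every contact lies in one of the two layers.

**Lemma 2.8.** *Suppose that $\gamma$ has no contacts in $(r_0,r_3)$, apart possibly from the following:*

1. *a graze on $[p_0,p_1]$, where either $\vartheta_2=\pi-\delta$, or $\vartheta_2\ge\pi/2$ and the exit angle is at most $\pi/3$;*
2. *a graze on $[q_2,q_3]$, where $\vartheta_1=\delta$.*

*Then $r_3-r_0\ge\pi$.*

*Proof.* Take
$$\mathbf v_0=\mathbf v_3=0,\qquad \mathbf v_1=-\mathbf v_{-1}=u(\vartheta_2/2),\qquad \mathbf v_2=-\mathbf v_4=u(\vartheta_1/2).$$
The entries of $\mathbf v_1$ and $\mathbf v_2$ lie in $[\sqrt{1/3},\sqrt{2/3}]$. The function $\Phi$ vanishes on $H_0$ and $H_3$ and is positive between them. By Lemma 2.7 it suffices to show that all junctions are good. The definition of $\Phi$ is compatible with exchanging the letters and with the reversal $i\mapsto3-i$, so the following cases cover everything.

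At column 0, only the exit from $U_0$ needs checking. Since $\vartheta_2\ge\delta$,
$$J_0(0,\delta)=2\cos(\delta-\vartheta_2/2)-2\cos(\vartheta_2/2)\ge0 .$$

At column 1, let $\omega+\omega'=\vartheta_1$. Then $u(\omega)+u(\omega')=2\cos\frac{\omega-\omega'}2\,\mathbf v_2$, and so
$$J_1(\omega,\omega')=2\cos\tfrac{\omega-\omega'}2\,(1-\mathbf v_1\cdot\mathbf v_2)\ge0 .$$

At a side junction from $U_0$ to $V_1$ we have $\vartheta_1=\pi-\delta$, so $Q_2=\sqrt{2/3}$. Hence $P_1\le Q_2$ and $Q_1\ge Q_2/\sqrt2$. The values of $\Phi$ on the directions (2.2) have sum at least
$$Q_2\bigl(-1+\cos\chi'+(1-1/\sqrt2)\sin\chi'\bigr),$$
which is nonnegative for $0\le\chi'\le\pi/6$.

At a side junction from $U_1$ to $V_2$, both values are nonnegative. This is because $P_0=Q_3=0$, $2P_1\ge P_2$ and $2Q_2\ge Q_1$.

At a graze on $[p_0,p_1]$ we have $\vartheta_1=\delta$, so $3P_2=\sqrt6$. If $\vartheta_2\ge\pi/2$, then $P_1\le1/\sqrt2\le Q_1$, and (2.3) follows from
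$$\sqrt3\cos\chi'+(\sqrt6-\sqrt2)\sin\chi'\ge\sqrt2 .$$
This holds at $\chi'=\pi/6$ and at $\chi'=\pi/3$. If $\vartheta_2=\pi-\delta$, then $P_1=1/\sqrt3$, and (2.3) also holds at $\chi'=\pi/2$, since $\sqrt6\ge4/\sqrt3$. ∎

**Lemma 2.9.** *Suppose that $\gamma$ grazes $[p_0,p_1]$ with exit angle $\chi'$, and that $\gamma(r_2)=\lambda p_2+\mu q_2$ with $\mu>0$. Then*
$$4\lambda=(\sqrt2+\sqrt6\tan\chi')\,\mu .$$
*In particular $\mu\le\sqrt2\,\lambda$.*

*Proof.* The point $w=\gamma(r_2)$ is not in $U_1$. So $\gamma$ crosses the interior of the triangle $U_1\cap T_1$, and becomes a great arc when $U_1\cup T_1$ is developed onto a sphere. In this development the inward normals to the common triangle are opposite:
$$(3p_0-2p_1+p_2)/\sqrt6=-(2q_2-q_1)/\sqrt3 .$$
Hence $\langle p_0,q_2\rangle=-1/\sqrt2$.

Along the arc, the component orthogonal to $[p_0,p_1]$ keeps the direction it had at the graze. Therefore
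$$\cos\chi'\,\langle w,\,p_0-2p_1+3p_2\rangle=\sqrt6\sin\chi'\,\langle w,q_1\rangle .$$
The two inner products are $2\lambda-\mu/\sqrt2$ and $\mu/2$. This gives the formula. The inequality follows from $\chi'\ge\pi/6$. ∎

*Proof of Proposition 2.6.* If $\gamma$ has no contacts, it is slow by Lemma 2.8. Otherwise, since $\tau$ exchanges the layers, there are consecutive contacts $z$ and $z'$ with $z$ in the even layer and $z'$ in the odd layer.

Shift the indices so that $z$ is either $p_1$ or a graze on $[p_0,p_1]$. Then $z'$ is either $q_k$ or a graze on $[q_k,q_{k+1}]$, for some $k$. We have $k\ge2$, because $\gamma$ passes column 1 through $p_1$ or across $U_1$. If $k\ge4$, there are no contacts in $(r_1,r_4)$, and $\gamma$ is slow by Lemma 2.8. So assume $k\in\{2,3\}$.

*Case 1: both contacts are vertices.* If $k=2$, then $r_2-r_1\ge d(p_1,q_2)=\pi/2$, and $\gamma$ is slow.

If $k=3$, consider the path from $p_1$ to $q_3$ through the midpoint of $e_2$. Its normal directions there are $n^-(0)$ and $n^+(\pi/2)$, which are more than $\pi$ apart. Its tangential components agree by symmetry. So it is a local geodesic, and Lemma 2.4 gives
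$$r_3-r_1\ge d(p_1,q_3)=2\arccos\frac1{2\sqrt2}>\frac{3\pi}4 .$$
Again $\gamma$ is slow.

*Case 2: both contacts are grazes.* If $k=2$, then $\vartheta_1=\delta$ and $\vartheta_2=\pi-\delta$, so Lemma 2.8 applies.

Let $k=3$. Reversing the indices about 2 and exchanging the letters replaces $\vartheta_2$ by $\pi-\vartheta_2$. We may therefore assume $\vartheta_2\ge\pi/2$. If $\gamma$ crosses $V_2$, Lemma 2.8 applies.

Otherwise $\gamma(r_2)=\lambda p_2+\mu q_2$ lies in the interior of $e_2$. The symmetric form of Lemma 2.9, applied at $z'$, gives $\lambda\le\sqrt2\,\mu$. Lemma 2.9 at $z$ then gives $\tan\chi'\le\sqrt3$. So the exit angle is at most $\pi/3$, and Lemma 2.8 applies once more.

*Case 3: one contact is a graze and the other is a vertex.* By symmetry we may assume that $z$ is the graze and $z'=q_k$. Lemma 2.9 excludes $k=2$, so $k=3$. Take
$$\mathbf v_0=0,\qquad\mathbf v_1=-\mathbf v_{-1}=(3,\sqrt2),\qquad\mathbf v_2=(4,\sqrt2),\qquad\mathbf v_3=(2,0).$$
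Then $f$ vanishes at $r_0$ and $r_3$ and is positive between them. The possible junctions are as follows.

- At $z$, inequality (2.3) reads $\sqrt{12}\cos\chi'+6\sin\chi'\ge6$. It holds, with equality, at $\pi/6$ and $\pi/2$.
- At the exit from $U_1$, we have $J_1(0,\delta)=-3+\frac53+\frac43=0$.
- At a side junction from $U_1$ to $V_2$, both values of $\Phi$ are nonnegative, as in Lemma 2.8.
- At column 2, we have $J_2(\omega,\omega')=2\cos\omega+\sqrt2\sin\omega-\sqrt2\sin\omega'\ge0$ for all $\omega,\omega'\in[0,\pi/2]$.

Lemma 2.7 gives $r_3-r_0\ge\pi$. Thus $\gamma$ is slow in every case, which contradicts $\ell<2\pi$. ∎

*Proof of Theorem 2.1.* The compact complex $M_t$ is locally CAT(1) by Lemma 2.3. If it were not CAT(1), it would contain a short closed geodesic. By Lemma 2.4 a lift of this geodesic to $M$ cannot close up. So the lift joins a point to a nontrivial translate of that point. This contradicts (2.1) or, up to symmetry, Proposition 2.6. ∎

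## 3. Background on polytopes and complexes of groups

A *string C-group* of rank $n$ is a group generated by involutions $\rho_0,\dots,\rho_{n-1}$ such that $\rho_i$ and $\rho_j$ commute when $|i-j|\ge2$, and
$$\langle\rho_i:i\in I\rangle\cap\langle\rho_i:i\in J\rangle=\langle\rho_i:i\in I\cap J\rangle\qquad\text{for all }I,J .$$
These are exactly the automorphism groups of abstract regular polytopes [MS02, §2E]. A polytope is finite if and only if its group is finite.

For $s\ge3$, the torus map $\{4,4\}_{(s,0)}$ has group $[4,4]/s\mathbb Z^2$, a string C-group of order $8s^2$. Put
$$\Gamma_3=\langle\rho_0,\rho_1,\rho_2\rangle,\qquad\Gamma_0=\langle\rho_1,\rho_2,\rho_3\rangle$$
inside $\Gamma(s,t)$. We use the following standard test [MS02, Proposition 2E16 and §4A].

**Proposition 3.1.** *Suppose that $\Gamma_3$ and $\Gamma_0$ are the groups of $\{4,4\}_{(s,0)}$ and $\{4,4\}_{(t,0)}$, and that $\Gamma_0\cap\Gamma_3=\langle\rho_1,\rho_2\rangle$. Then $\mathcal P(s,t)$ exists and has group $\Gamma(s,t)$.*

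Reversing the order of the generators exchanges $s$ and $t$. Thus $\mathcal P(t,s)$ is the dual of $\mathcal P(s,t)$.

The next statement is a consequence of the theorem that a nonpositively curved complex of groups is developable, with CAT(0) universal development [BH, III.$\mathcal C$.4.17].

**Proposition 3.2.** *Let $G$ act cellularly, isometrically and cocompactly on a simply connected piecewise Euclidean complex $K$, transitively on vertices. Let $\Lambda$ be a normal subgroup of a vertex stabilizer $G_v$. Suppose that $\Lambda$ acts freely on $lk(v,K)$ and that $lk(v,K)/\Lambda$ is CAT(1). Let $N$ be the normal closure of $\Lambda$ in $G$.*

*Then $X=K/N$ is CAT(0). The image of $v$ has link $lk(v,K)/\Lambda$ and stabilizer $G_v/\Lambda$ in $G/N$. Stabilizers of cells of positive dimension inject into $G/N$, and each closed cell of $K$ embeds isometrically in $X$.*

*Proof.* Consider the complex of groups of the action on the barycentric subdivision of $K$. Its fundamental group is $G$. Replace the local group $G_v$ by $G_v/\Lambda$.

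No structure map starts at $G_v$. The maps ending there remain injective, since the stabilizer of a simplex properly containing $v$ fixes a point of $lk(v,K)$. So we obtain a new complex of groups. Its fundamental group has the old presentation together with the relations $\Lambda$, and is therefore $G/N$.

The new local development at $v$ has link $lk(v,K)/\Lambda$. All other local developments are unchanged. They are nonpositively curved because $lk(v,K)$ is locally CAT(1). The new complex of groups is thus developable, and its universal development $X=K/N$ is CAT(0). This also gives the statements about links and stabilizers.

Finally, $K\to X$ is a local isometry away from the vertices. The interior of a straight segment in a cell contains no vertex. Such a segment therefore maps to a local geodesic of $X$, and hence to a geodesic. ∎

## 4. Geometry of $K_s$

Fix $s\ge3$, and let $G_s$ be the quotient of $[4,4,4]$ by the single relation $(\rho_0\rho_1\rho_2\rho_1)^s=1$. In the spirit of the twisting arguments of [MS02], put
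$$a=\rho_0,\qquad b=\rho_1\rho_2\rho_1,\qquad c=\rho_3,\qquad b'=\rho_2,\qquad a'=\rho_1\rho_0\rho_1 .$$
The relations $(\rho_0\rho_1)^4=1$ and $(\rho_1\rho_2)^4=1$ say that $a$ commutes with $a'$ and that $b$ commutes with $b'$. Comparing presentations gives $G_s=W\rtimes\langle\rho_1\rangle$. Here $W$ is the Coxeter group with diagram
$$a\ \overset{s}{\text{---}}\ b\ \overset{4}{\text{---}}\ c\ \overset{4}{\text{---}}\ b'\ \overset{s}{\text{---}}\ a',$$
and $\rho_1$ reverses the diagram.

We use Euclidean polytopes with edges of length 1. Let $\Pi$ be the regular $s$-gon, $O$ the regular octahedron, and $I$ an interval. The group
$$W_0=\langle a,b\rangle\times\langle a',b'\rangle\quad\text{acts on}\quad C_0=\Pi\times\Pi .$$
When $s=3$ we also use the actions of
$$W_1=\langle a,b,c\rangle\times\langle a'\rangle\ \text{ on }\ C_1=O\times I,\qquad
W_2=\langle a\rangle\times\langle a',b',c\rangle\ \text{ on }\ C_2=I\times O .$$
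In each action the base vertex $v$ is moved by $a$ and $a'$, and fixed by the other generators.

Let $\Delta^1\subset\Delta^2$ be the fundamental simplices of $I\subset\Pi$. When $s=3$, extend this flag by the fundamental simplex $\Delta^3$ of $O$. The three actions have fundamental domains
$$Z_0=\Delta^2\times\Delta^2,\qquad Z_1=\Delta^3\times\Delta^1,\qquad Z_2=\Delta^1\times\Delta^3 .$$
Set $Z=Z_0$ if $s\ge4$, and $Z=Z_0\cup Z_1\cup Z_2\subset\Delta^3\times\Delta^3$ if $s=3$.

The *mirror* of a generator is the union of its fixed sets in those $Z_k$ for which it belongs to $W_k$. For $s\ge4$, we declare the mirror of $c$ to be $\Delta^1\times\Delta^1$. Whenever a generator belongs to two of the groups $W_k$, its fixed sets agree on the overlap of their domains.

Let $K_s$ be the basic construction $\mathcal U(W,Z)$. Thus $K_s=(W\times Z)/\!\sim$, where $(w,z)\sim(w',z)$ if $w^{-1}w'$ lies in the subgroup generated by the generators whose mirrors contain $z$. Each $W_kZ_k$ is a copy of $C_k$, and the translates of these copies make $K_s$ a four-dimensional piecewise Euclidean complex. Letting $\rho_1$ exchange the two factors extends the action of $W$ to $G_s$.

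**Lemma 4.1.** *The complex $K_s$ is simply connected, and $G_s$ acts on it cocompactly and transitively on vertices. The stabilizer of $v$ is $\langle\rho_1,\rho_2,\rho_3\rangle\cong[4,4]$. The stabilizer of $C_0$ is $\langle\rho_0,\rho_1,\rho_2\rangle$, of order $8s^2$. All cells of positive dimension have finite stabilizers.*

*Proof.* The space $Z$ is star-shaped about $v$. The mirrors of $b,c,b'$ are unions of convex sets containing $v$. The mirrors of $a,a'$ are unions of convex sets containing the center of the square $I\times I$. So every mirror is nonempty and connected.

Any two mirrors meet. Indeed, those of $a,b,b',a'$ contain the center of $C_0$, those of $a,c,a'$ contain the center of $I\times I$, and those of $b,c,b'$ contain $v$. It follows that $K_s$ is simply connected [Dav, Theorem 9.1.3]; see also [BH, II.12.21].

The stabilizer in $W$ of a point of $Z$ is generated by the generators whose mirrors contain that point. It is $\langle b,c,b'\rangle$ at $v$, it is $W_0$ at the center of $C_0$, and it is finite at every point other than $v$. Adjoining $\rho_1$ gives the remaining assertions. ∎

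Identify the stabilizer of $v$ with the symmetry group of $\mathbb Z^2$ by
$$\rho_1(x,y)=(1-x,y),\qquad\rho_2(x,y)=(y,x),\qquad\rho_3(x,y)=(x,-y).$$
Then $\rho_1\rho_2\rho_3\rho_2$ is the translation by $(1,0)$.

**Lemma 4.2.** *If $s=3$, then $lk(v,K_s)$ is equivariantly isometric to $M$. If $s\ge4$, it is the simplicial complex on $\mathbb Z^2$ with one tetrahedron for each unit square. In that case the sides of the square have length $\pi/2$, and its diagonals have length $\pi-2\pi/s$.*

*Proof.* The link is the basic construction for $\langle b,c,b'\rangle$ applied to $lk(v,Z)$. The generators $b,c,b'$ are the reflections in the lines $x+y=1$, $y=0$ and $y=x$.

The edges from $v$ to $av$ and to $a'v$ have stabilizers $\langle c,b'\rangle$ and $\langle b,c\rangle$ in this group. These are the stabilizers of $(0,0)$ and $(1,0)$. Hence the vertex set of the link is $\mathbb Z^2$.

The edges of $C_0$ at $v$ are the images of these two edges under $\langle b,b'\rangle$, which are the four corners of $[0,1]^2$. The two factors of $C_0$ contribute the two diagonals. So the vertex figure of $C_0$ is the stated tetrahedron.

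For $s=3$, the edges of $C_1$ at $v$ correspond to $(1,0)$ and to the $\langle b,c\rangle$-orbit of $(0,0)$. This orbit consists of the four neighbors of $(1,0)$. So the vertex figure of $C_1$ is the pyramid $(1,0)*S_{(1,0)}$, and $C_2$ similarly gives the pyramid at $(0,0)$.

It remains to check that the cells are glued according to their vertex sets. Up to the action of $\rho_1$, their stabilizers in $\langle b,c,b'\rangle$ are:

- $\langle c\rangle$ for the corner of $I\times I$;
- $\langle b\rangle$ for the corner of $\Pi\times I$;
- $\langle b,b'\rangle$ for the corners of $\Pi$ and $C_0$;
- $\langle b,c\rangle$ for the corners of $O$ and $C_1$.

Each of these is the full stabilizer of the corresponding subset of $\mathbb Z^2$. ∎

## 5. Filling the vertex groups

The normal closure of $(\rho_1\rho_2\rho_3\rho_2)^t$ in the stabilizer of $v$ is $\Lambda=t\mathbb Z^2$. It acts freely on $lk(v,K_s)$, and the quotient of $G_s$ by its normal closure is $\Gamma(s,t)$.

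**Theorem 5.1.** *Suppose that $s,t\ge4$, or that $s=3$ and $t\ge7$. Then $\mathcal P(s,t)$ exists and is infinite. Its group $\Gamma(s,t)$ acts properly and cocompactly on a four-dimensional piecewise Euclidean CAT(0) complex.*

*Proof.* We first show that $L=lk(v,K_s)/\Lambda$ is CAT(1). For $s=3$ this follows from Lemma 4.2 and Theorem 2.1.

Let $s,t\ge4$. Then $L$ is a simplicial complex on $(\mathbb Z/t)^2$. A set of pairwise adjacent vertices projects, in each coordinate, to a vertex or an edge of the $t$-cycle. It therefore lies in a unit square, and so $L$ is flag. Its edges have length at least $\pi/2$. By Moussong's lemma, a piecewise spherical flag complex with this property is CAT(1) [Mou], [BH, II.5.21].

Proposition 3.2 now gives a cocompact action of $\Gamma(s,t)$ on a CAT(0) complex $X$. This complex is locally finite and all cell stabilizers are finite, so the action is proper.

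By Lemma 4.1 and Proposition 3.2, $\Gamma_0=[4,4]/t\mathbb Z^2$, and $\Gamma_3$ has order $8s^2$. These are the groups of the two torus maps. The group $\Gamma_0$ fixes $v$, while $\Gamma_3$ acts on the embedded cell $C_0\subset X$. The stabilizer of $v$ in the latter action is $\langle b,b',\rho_1\rangle=\langle\rho_1,\rho_2\rangle$. Therefore $\Gamma_0\cap\Gamma_3=\langle\rho_1,\rho_2\rangle$, and $\mathcal P(s,t)$ exists by Proposition 3.1.

Suppose that $\Gamma(s,t)$ were finite. It would fix a point of $X$ [BH, II.2.8], and so would preserve a closed cell $C$. The action is transitive on vertices, so $C$ would contain every vertex of $X$. Being convex, $C$ would then contain all $t^2\ge16$ edges at $v$. But no cell has more than five edges at a vertex. Hence $\Gamma(s,t)$ is infinite. ∎

The conjecture of McMullen and Schulte follows.

**Theorem 5.2.** *Let $s,t\ge 3$ be odd and distinct. Then $\mathcal P(s,t)$ exists, and it is finite if and only if $\{s,t\}=\{3,5\}$.*

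*Proof.* By duality we may assume $s<t$. The polytope $\mathcal P(3,5)$ exists and is finite [MS02, §10C]. In every other case, either $s,t\ge5$, or $s=3$ and $t\ge7$. Theorem 5.1 applies to both. ∎
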